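\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\dcat}{\mathsf{DG}_{\mco}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Fitt}{\operatorname{Fitt}}
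\newcommand{\tf}{\mathrm{tf}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pos}[1]{[\![#1]\!]}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Wiles defect for complexes]{Wiles defect for complexes and\\ criteria for freeness in positive defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two freeness criteria for complexes on which a commutative dg ring acts. The first extends the numerical criterion of Wiles, Lenstra and Diamond. It assumes nothing about depth or about smoothness of the augmentation, and it detects free summands over rings that have torsion and are not complete intersections. The second extends Brochard's solution of de Smit's conjecture, and answers a question of Khare affirmatively for such actions.
\end{abstract}

\maketitle

\section{Introduction}

The numerical criterion of Wiles \cite{Wi} and Lenstra \cite{Le}, in the form given to it by Diamond \cite{Di}, deduces the freeness of a module from an equality of two lengths. Brochard, Iyengar and Khare \cite{BIK} sharpened it by studying the difference of these lengths, the Wiles defect. In modularity lifting the criterion gives the passage from minimal to non-minimal level. Minimal level is handled by patching, or else by Brochard's theorem \cite{Br}, conjectured by de Smit.

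Neither criterion applies as it stands in the setting of positive defect of Calegari and Geraghty \cite{CG}. There a deformation ring $R$ acts on the homology of an arithmetic manifold, and a single eigensystem occurs in $\ell+1$ consecutive degrees for some $\ell>0$. The module is thus replaced by a complex. Moreover $R$ usually has torsion and need not be a complete intersection.

The strongest numerical criterion available is due to Iyengar, Khare and Manning \cite{IKM}; see also \cite{IKMU}. It concerns a module of depth at least $c+1$ and a \emph{smooth} augmentation of codimension $c$, and it avoids the difficulties above by being applied after patching. The introduction of \cite{IKM} observes that the right form of Diamond's criterion for a complex is unclear. That of \cite{IKM2} explains that the problem which prompted the theory involves points not known to be smooth.

We prove a numerical criterion for complexes, at an arbitrary augmentation to a discrete valuation ring, and also a form of Brochard's theorem for complexes. In both results the complex is a dg module over a commutative dg ring $A$ with $\hh_0(A)=R$. The example to keep in mind is the derived deformation ring of Galatius and Venkatesh \cite{GV}.

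We first state the numerical criterion in the case of most interest for number theory. Let $\mco$ be a complete discrete valuation ring with fraction field $E$. Let $A$ be a local dg $\mco$-algebra with an augmentation $\lambda\colon A\to\mco$, as in \ref{ch:category}. Set $R=\hh_0(A)$ and $\fp=\Ker(R\to\mco)$, and suppose that $\Phi_A=\fp/\fp^2$ has finite length, so that $R_\fp=E$. Put
\[
\ell=\dim_E\hh_1(A)_\fp .
\]
The space $\hh_1(A)_\fp$ contains a canonical lattice, which comes from the second Andr\'e--Quillen homology of $\lambda$; see \ref{ch:theta}. The product of a basis of this lattice is an element $\theta\in\hh_\ell(A)_\fp$, well defined up to a unit of $\mco$.

A dg $A$-module $M$ whose total homology is finitely generated over $\mco$ determines lattices
\begin{equation}\label{eq:lattices}
M_\lambda=\bigl(\hh_0(M)/\fp\hh_0(M)\bigr)^{\tf}\subset\hh_0(M)_\fp,
\qquad
M^\lambda=\hh_\ell(M)^{\tf}[\fp]\subset\hh_\ell(M)_\fp .
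\end{equation}
Here $(-)^{\tf}$ is the quotient by the $\mco$-torsion and $(-)[\fp]$ is the submodule killed by $\fp$. For lattices $L,L'$ in the same $E$-vector space we write
\[
[L:L']=\length(L/L\cap L')-\length(L'/L\cap L').
\]

\begin{theorem}\label{intro:defect}
Assume that multiplication by $\theta$ is a bijection $\hh_0(M)_\fp\to\hh_\ell(M)_\fp$ between spaces of dimension $d\ge1$. Then
\[
[\theta M_\lambda:M^\lambda]\le d\cdot\length\Phi_A .
\]
If equality holds, then $R^d$ is a direct summand of $\hh_0(M)$, and $R$ has a presentation $\mco\pos{x_1,\dots,x_n}/(f_1,\dots,f_{n+\ell})$. When $A$ is a derived complete intersection, equality holds if and only if $A^d$ is a direct summand of $M$ in the derived category of $A$.
\end{theorem}

For a module that is finite free over $\mco$, and $\ell=0$, the index is the length of Diamond's congruence module. In general the index involves only two homology groups of $M$, taken modulo torsion. Nevertheless equality forces all of $R$, torsion included, to act faithfully. The homology of $M$ is not assumed to vanish outside the degrees $0,\dots,\ell$. Nor is there any constraint on the singularities of $R$, since every complete noetherian local $\mco$-algebra with an augmentation is $\hh_0$ of a derived complete intersection.

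Theorem \ref{intro:defect} is a case of Theorem \ref{th:main}. That result concerns a Wiles defect $\delta_A(M)$ defined for every augmentation and every dg module with finitely generated homology. For ordinary rings it reads as follows.

\begin{theorem}\label{intro:singular}
Let $A$ be a complete noetherian local $\mco$-algebra, $\lambda\colon A\to\mco$ any augmentation, and $M$ a finitely generated $A$-module with $d=\dim_E M_\fp/\fp M_\fp\ge1$. Then $\delta_A(M)\ge0$. Equality holds if and only if $A$ is a complete intersection and $A^d$ is a direct summand of $M$.
\end{theorem}

When $A_\fp$ is regular of dimension $c$ and $\depth M\ge c+1$, our defect is that of \cite{IKM}, by Proposition \ref{pr:smooth}. Theorem \ref{intro:singular} then becomes their criterion for a free summand.

We turn to Brochard's theorem. Its extension to modules of finite flat dimension is in \cite{BIK2}. Khare asked whether it holds for a finite free complex on which $R$ acts up to homotopy, for this would remove patching from the minimal case of \cite{CG}. Special cases are proved in \cite{BIK3}. The survey \cite[\S2]{Iy} suggests that more structure on the complex may be needed. It also explains that a strict action of $R$ is too much to ask, because it forces the higher homology to vanish. An action of a dg ring has no such consequence, and it turns out to be enough.

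\begin{theorem}\label{intro:Khare}
Let $S$ be a noetherian local ring and $B$ a dg $S$-algebra such that $S\to R=\hh_0(B)$ is a local homomorphism of noetherian local rings. Let $F$ be a dg $B$-module with $\hh_0(F)\ne0$. Suppose that $F$ is quasi-isomorphic over $S$ to a complex of finite free modules in degrees $0,\dots,p$, where
\[
p\le\edim S-\edim R .
\]
Then equality holds and $\hh_0(F)$ is a free $R$-module. If moreover $B$ is the Koszul complex on $s+p$ elements of $S\pos{Y_1,\dots,Y_s}$, then $F$ is quasi-isomorphic to $B^\mu$ for some $\mu$.
\end{theorem}

Sections \ref{se:category} and \ref{se:congruence} construct the defect and compute it, and Section \ref{se:freeness} contains the numerical criteria. Section \ref{se:Khare}, which can be read independently, proves Theorem \ref{intro:Khare}.

Several ingredients are borrowed. Approximation by a complete intersection with the same conormal module goes back to \cite{Wi,Le}; see also \cite[Appendix A]{FKR}. We use a Koszul complex instead, on a sequence that need not be regular. The computation in \ref{ch:koszul} is Tate's \cite{Ta}. The relation between defects and stable homomorphisms over a Gorenstein ring appears in \cite[\S5]{BIK} and \cite{IKM}. Venkatesh \cite{Ve} proposed reading Wiles' equality through the cotangent complex; see the appendix to \cite{BKM}. Tilouine and Urban \cite{TU} compare $\pi_1$ of a derived deformation ring with a Selmer group in the presence of congruences. Those results describe rings, or take a freeness theorem as input, whereas ours produce one.

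\begin{chunk}
Here is the intended use of these results, together with what they leave open. Suppose that derived deformation rings act on the localized chain complexes of the relevant arithmetic manifolds, compatibly with change of level. Theorem \ref{intro:Khare}, with $S$ the group algebra of the diamond operators, then treats minimal level using one set of Taylor--Wiles primes, provided the complex at that level has length $\ell$. Given a point of characteristic zero with finite adjoint Selmer group, Corollary \ref{co:raising} is the step to non-minimal level. It needs Ihara's lemma only for the lattices \eqref{eq:lattices}, and no vanishing of homology at the higher level. Neither step involves patching.

Such actions are expected, but we do not construct them, so this paper proves no unconditional modularity lifting theorem. An action on homology alone would not suffice for Theorem \ref{intro:defect}; see \ref{ch:example}. We do not decide Khare's question for actions that exist only up to homotopy. Finally, we do not prove the smoothness of ordinary deformation rings sought in \cite{IKM2}. What we show is that the numerical criterion does not depend on it; see \ref{ch:hida}.
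\end{chunk}

\section{The category $\dcat$}\label{se:category}

\begin{chunk}\label{ch:category}
All dg algebras are non-negatively graded and strictly graded-commutative, with differential of degree $-1$. The derived category of dg $A$-modules is $\D(A)$, and $\Sigma$ is its suspension. We write $A[t_1,\dots,t_r\mid\partial t_j=f_j]$ for the Koszul complex over $A$ on elements $f_j\in A_0$. Let $\varpi$ be a uniformizer of $\mco$. Lengths, ranks and duals $(-)^*$ are taken over $\mco$.

An object of $\dcat$ is a dg $\mco$-algebra $A$ with a map of dg $\mco$-algebras $\lambda\colon A\to\mco$, such that $A_0$ is a complete noetherian local ring and each $A_i$ is finitely generated over it. Morphisms commute with the augmentations. We put $\fp=\Ker(\hh_0(A)\to\mco)$. A dg $A$-module is \emph{finite} if its total homology is finitely generated over $\hh_0(A)$, and \emph{$\mco$-finite} if this holds over $\mco$.

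A \emph{presentation} of $A$ is a map of $\mco$-algebras $P=\mco\pos{x_1,\dots,x_n}\to A_0$ that sends the $x_i$ into $\Ker\lambda$ and induces a surjection $P\to\hh_0(A)$. Fix one. For a complex of $P$-modules $M$ set
\[
K(M)=P[e_1,\dots,e_n\mid\partial e_i=x_i]\otimes_PM\simeq\mco\otimes^{\mathrm L}_PM .
\]
Then $\hh K(A)$ is a strictly graded-commutative $\mco$-algebra with $\hh_0K(A)=\mco$. It acts on $\hh K(M)$ for each dg $A$-module $M$.
\end{chunk}

\begin{chunk}\label{ch:cotangent}
The augmentation induces a map $\hh_1K(A)\to\hh_1K(\mco)=\mco^n$. Its image consists of the vectors $(\lambda(b_i))$ such that $\sum b_ix_i=0$ in $\hh_0(A)$. Hence there is an exact sequence of finitely generated $\mco$-modules
\[
0\lra D_2(A)\lra\hh_1K(A)\lra\mco^n\lra D_1(A)\lra0,
\]
where $D_1(A)=\fp/\fp^2$ and $D_2(A)$ is defined as the kernel. These are the first two Andr\'e--Quillen homology modules of $\lambda$, though no proof below depends on that fact. Let $\Phi_A$ be the torsion submodule of $D_1(A)$, and set
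\[
c=\rank D_1(A)-\rank D_2(A),\qquad r=n-c=\rank\hh_1K(A).
\]
We call $c$ the \emph{virtual codimension} of $\lambda$. It may be negative.

Let $V=\Ker(\mco^n\to D_1(A)^{\tf})$. The image of $\hh_1K(A)$ lies in $V$, with quotient $\Phi_A$. Choose elements of $\hh_1K(A)\otimes E$ lifting a basis of $V$, together with a basis of $D_2(A)^{\tf}$. The product of these $r$ elements is a class
\[
\zeta\in\hh_rK(A)\otimes E,
\]
independent of the choices up to a unit of $\mco$. If $z_1,\dots,z_r\in\hh_1K(A)$ give a basis of $\hh_1K(A)^{\tf}$, then taking the determinant of the change of basis yields
\begin{equation}\label{eq:zeta}
z_1\cdots z_r=(\text{unit})\cdot\varpi^{\length\Phi_A}\,\zeta\quad\text{in }\hh_rK(A)\otimes E .
\end{equation}
\end{chunk}

\begin{chunk}\label{ch:koszul}
Let $f_j=\sum_ib_{ij}x_i$, for $1\le j\le q$, be any elements of $(x_1,\dots,x_n)P$, and set $C=P[t_1,\dots,t_q\mid\partial t_j=f_j]$. The elements
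\[
w_j=\sum_ib_{ij}e_i-t_j
\]
are cycles in $K(C)$, and $K(C)$ is the exterior algebra on them over $K(P)$. Since $K(P)\simeq\mco$, the algebra $\hh K(C)$ is the exterior algebra over $\mco$ on $w_1,\dots,w_q$.

We say that $A$ is a \emph{derived complete intersection} if, for some presentation and some such $C$, there is a quasi-isomorphism of dg $P$-algebras $C\to A$.

Let $\sigma\colon C\to\Sigma^qP$ be the chain map that extracts the coefficient of $t_1\cdots t_q$.
\end{chunk}

\begin{lemma}\label{le:duality}
For each dg $C$-module $M$ and each integer $i$, composition with $\sigma$ is a bijection
\[
\Hom_{\D(C)}(M,\Sigma^iC)\lra\Hom_{\D(P)}(M,\Sigma^{q+i}P).
\]
The map $\hh_qK(C)\to\mco$ induced by $\sigma$ sends $w_1\cdots w_q$ to $\pm1$, and so is bijective.
\end{lemma}

\begin{proof}
As $C$ is finite free over $P$, the functor $\Hom_P(C,-)$ is right adjoint to restriction $\D(C)\to\D(P)$. The map $a\mapsto\sigma(a\cdot-)$ is an isomorphism of dg $C$-modules $C\to\Hom_P(C,\Sigma^qP)$; this is the self-duality of the Koszul complex. It identifies the counit of the adjunction with $\sigma$, which proves the first claim. The second holds because the coefficient of $t_1\cdots t_q$ in $w_1\cdots w_q$ is $(-1)^q$.
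\end{proof}

\begin{lemma}\label{le:approximation}
With $r$ as in \ref{ch:cotangent}, there are $f_1,\dots,f_r\in(x_1,\dots,x_n)P$ and a map of dg $P$-algebras
\[
C=P[t_1,\dots,t_r\mid\partial t_j=f_j]\lra A
\]
such that $\hh_1K(C)\to\hh_1K(A)^{\tf}$ is bijective.
\end{lemma}

\begin{proof}
Choose cycles $z_j=\sum_ib_{ij}e_i-a_j$, with $b_{ij}\in A_0$ and $a_j\in A_1$, that give a basis of $\hh_1K(A)^{\tf}$. Every element of $A_0$ is the sum of an element from $P$ and a boundary $\partial a$. Subtracting from $z_j$ boundaries of the form $\partial(ae_i)$, we may therefore assume that the $b_{ij}$ come from $P$. Put $f_j=\sum_ib_{ij}x_i\in P$. The cycle condition says that $\partial a_j$ is the image of $f_j$. Thus $t_j\mapsto a_j$ defines a map $C\to A$, and it sends $w_j$ to $z_j$.
\end{proof}

We call such a map a \emph{Koszul approximation} of $A$. It is surjective on $\hh_0$. The quasi-isomorphism in the definition of a derived complete intersection is a Koszul approximation.

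\section{The congruence index}\label{se:congruence}

\begin{chunk}\label{ch:index}
Let $A$ be in $\dcat$ and let $M$ be a finite dg $A$-module. Define $M_\lambda$ as in \eqref{eq:lattices}, and let $d$ be its rank. A morphism $\varphi\colon M\to\Sigma^rP$ in $\D(P)$ induces a map $\varphi_*\colon\hh_rK(M)\to\mco$. Thus there is an $\mco$-linear map
\[
\gamma\colon\Ext^r_P(M,P)\lra M_\lambda^*\otimes E,\qquad\gamma(\varphi)(m)=\varphi_*(\zeta m),
\]
where $m\in\hh_0(M)$ is regarded as a class in $\hh_0K(M)$. By \eqref{eq:zeta}, the image of $\gamma$ lies in $\varpi^{-\length\Phi_A}M_\lambda^*$.

The \emph{congruence index} of $M$ is
\[
\psi_A(M)=[\operatorname{Im}\gamma:M_\lambda^*]
\]
if the image of $\gamma$ has rank $d$, and is $-\infty$ otherwise. The \emph{Wiles defect} of $M$ is
\[
\delta_A(M)=d\cdot\length\Phi_A-\psi_A(M).
\]
\end{chunk}

The following formula is the basis of the numerical criterion.

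\begin{theorem}\label{th:formula}
For any Koszul approximation $C\to A$ there is an equality
\[
\delta_A(M)=\length\Coker\bigl(\Hom_{\D(C)}(M,C)\lra M_\lambda^*\bigr),
\]
where the map sends $u$ to $\lambda\circ\hh_0(u)$. In particular $\delta_A(M)\ge0$.
\end{theorem}

\begin{proof}
By Lemma \ref{le:duality}, each $\varphi\in\Ext^r_P(M,P)$ equals $\sigma u$ for a unique $u\colon M\to C$ in $\D(C)$. The induced map $u_*\colon\hh K(M)\to\hh K(C)$ is $\hh K(C)$-linear. Let $z_j$ be the image of $w_j$ in $\hh_1K(A)$. For $m\in\hh_0(M)$ we get
\[
\varphi_*(z_1\cdots z_r\,m)=\sigma_*\bigl(w_1\cdots w_r\,u_*(m)\bigr)=\pm\lambda\bigl(\hh_0(u)(m)\bigr).
\]
By \eqref{eq:zeta}, the map in the statement is therefore a unit multiple of $\varpi^{\length\Phi_A}\gamma$. The colength of its image in $M_\lambda^*$ is $d\cdot\length\Phi_A-\psi_A(M)$. Both sides are infinite when the image has rank less than $d$.
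\end{proof}

\begin{lemma}\label{le:independence}
The module $D_2(A)$ and the numbers $c$, $\psi_A(M)$ and $\delta_A(M)$ do not depend on the presentation.
\end{lemma}

\begin{proof}
Two presentations can both be compared with the one that uses the variables of each. So it suffices to compare $P$ with $P'=P\pos{y}$, where $y$ maps to some $a\in A_0$ with $\lambda(a)=0$. Choose $g=\sum g_ix_i\in P$ and $b\in A_1$ with $a-g=\partial b$ in $A_0$.

The Koszul complex $K'(A)$ attached to $P'$ is obtained from $K(A)$ by adjoining the exterior variable $w=e_{n+1}-\sum g_ie_i-b$, which is a cycle. Hence
\[
\hh_1K'(A)=\hh_1K(A)\oplus\mco w .
\]
The image of $w$ in $\mco^{n+1}$ has last coordinate $1$. It follows that $K(A)\subset K'(A)$ identifies the two versions of $D_2(A)$, and so $c$ is unchanged.

If $C\to A$ is a Koszul approximation for $P$, then the same decomposition shows that
\[
C'=C\otimes_PP'[t\mid\partial t=y-g]\lra A,\qquad t\mapsto b,
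\]
is one for $P'$. The inclusion $C\to C'$ is a quasi-isomorphism, so Theorem \ref{th:formula} gives the same value of $\delta_A(M)$, and hence of $\psi_A(M)$.
\end{proof}

\subsection*{Positive defect}
We now compute the congruence index in the setting of Theorem \ref{intro:defect}.

\begin{chunk}\label{ch:theta}
Suppose that $\fp/\fp^2$ has finite length, so that $\hh_0(A)_\fp=E$. Let $A_\fp$ denote the localization of $A$ at the prime $(x_1,\dots,x_n)$ of $P$. In it we can write $x_i=\partial a_i$. Then $K(A_\fp)$ is the exterior algebra over $A_\fp$ on the cycles $\varepsilon_i=e_i-a_i$, so
\[
\hh_1K(A)\otimes E=\hh_1(A)_\fp\oplus E\varepsilon_1\oplus\dots\oplus E\varepsilon_n .
\]
The map to $E^n$ kills the first summand and sends $\varepsilon_i$ to $e_i$. Thus $D_2(A)^{\tf}$ is a lattice in $\hh_1(A)_\fp$. This is the lattice mentioned in the Introduction, and $\theta$ is the product of one of its bases. We have
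\[
c=-\ell,\qquad r=n+\ell,\qquad\zeta=\varepsilon_1\cdots\varepsilon_n\theta .
\]

Let $M$ be $\mco$-finite. The space $\hh_i(M)\otimes E$ is the direct sum of its localizations at maximal ideals of $\hh_0(A)[1/\varpi]$, and the summand $\hh_i(M)_\fp$ is the part killed by $\fp$. This justifies the inclusions \eqref{eq:lattices}.
\end{chunk}

\begin{proposition}\label{pr:index}
Suppose that $\fp/\fp^2$ has finite length, that $M$ is $\mco$-finite, and that $\theta\colon\hh_0(M)_\fp\to\hh_\ell(M)_\fp$ is bijective. Then $\psi_A(M)=[\theta M_\lambda:M^\lambda]$.
\end{proposition}

\begin{proof}
Let $\pi\colon K(-)\to\Sigma^n(-)$ be the natural transformation that extracts the coefficient of $e_1\cdots e_n$. We claim that the following sets of linear forms on $\hh_{n+\ell}K(M)$ coincide:
\begin{equation}\label{eq:forms}
\{\varphi_*\mid\varphi\in\Ext^{n+\ell}_P(M,P)\}=\{\xi\circ\pi\mid\xi\in\hh_\ell(M)^*\}.
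\end{equation}

The claim depends only on the class of $M$ in $\D(P)$. By the Artin--Rees lemma we may replace $M$ by a bounded complex of finitely generated $P$-modules killed by a power of the annihilator of $\hh(M)$. Its terms are finite over $\mco$, so they are killed by distinguished polynomials $g_i\in x_i\mco[x_i]$ for $1\le i\le n$. Thus $M$ is a complex over $T=P/(g_1,\dots,g_n)$. This ring is a complete intersection, finite free over $\mco$, so $T^*$ is a free $T$-module on one generator $\tau$.

The Koszul complex on the $g_i$ resolves $T$. Lemma \ref{le:duality}, and adjunction along $\mco\to T$, give bijections
\[
\Ext^{n+\ell}_P(M,P)\xleftarrow{\ u\mapsto\sigma u\ }\Hom_{\D(T)}(M,\Sigma^\ell T)\xrightarrow{\ u\mapsto\tau u\ }\Hom_{\D(\mco)}(M,\Sigma^\ell\mco).
\]
The last module surjects onto $\hh_\ell(M)^*$. For a given $u$, the forms $(\sigma u)_*$ and $\hh_\ell(\tau u)\circ\pi$ are obtained by composing $u_*\colon\hh_{n+\ell}K(M)\to\hh_nK(T)$ with $\sigma_*$ and with $\tau\pi$, respectively.

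The map $\sigma_*\colon\hh_nK(T)\to\mco$ is bijective by Lemma \ref{le:duality}. So is $\tau\pi$: indeed, $\pi$ identifies $\hh_nK(T)$ with the annihilator of $(x_1,\dots,x_n)$ in $T$, and $a\mapsto a\tau$ identifies this annihilator with $\mco^*\subset T^*$. The two forms therefore agree up to a unit, which proves \eqref{eq:forms}.

Return to the original $M$. By \ref{ch:theta} we have $\pi(\zeta m)=\pm\theta m$ in $\hh_\ell(M)_\fp$. Since $M^\lambda$ is saturated in $\hh_\ell(M)^{\tf}$, restriction $\hh_\ell(M)^*\to(M^\lambda)^*$ is onto. Hence \eqref{eq:forms} shows that $\operatorname{Im}\gamma$ is the lattice dual to $\theta^{-1}M^\lambda$. It follows that $\psi_A(M)=[M_\lambda:\theta^{-1}M^\lambda]=[\theta M_\lambda:M^\lambda]$.
\end{proof}

The next example shows how the index detects torsion.

\begin{chunk}\label{ch:example}
Let $A=\mco\pos{x}[t_1,t_2\mid\partial t_1=\varpi x,\ \partial t_2=x^2]$. Then $R=\mco\pos{x}/(\varpi x,x^2)$ and $\length\Phi_A=1$. The module $\hh_1(A)$ is free over $\mco$ on $s=xt_1-\varpi t_2$. In $K(A)$ one has $s=\varpi w_2-xw_1$, and $D_2(A)=\mco w_2$. So $\ell=1$, $\theta=s/\varpi$ and $\psi_A(A)=1$.

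Now let $M=\mco\pos{x}[t_1',t_2\mid\partial t_1'=x,\ \partial t_2=x^2]$, on which $A$ acts through $t_1\mapsto\varpi t_1'$. As graded $R$-modules, $\hh(M)\cong\hh(A)^{\tf}$. But $s\cdot1$ is $\varpi$ times a generator of $\hh_1(M)$, so $\psi_A(M)=0$. The drop in the index records that the torsion element $x\in R$ kills $\hh_0(M)$.

On the other hand, the graded $\hh(A)$-module $\hh(A)^{\tf}$ has index $1$ and is not faithful over $R$. Thus Theorem \ref{intro:defect} is false for graded $\hh(A)$-modules in place of dg $A$-modules.
\end{chunk}

\subsection*{Smooth augmentations}
Let $A$ be an ordinary ring such that $A_\fp$ is regular, and let $M$ be a finitely generated $A$-module. If $I=\Ker(P\to A)$, then $\hh_1K(A)=I\otimes_P\mco$ has rank $n-\dim A_\fp$. Hence $c=\dim A_\fp$ and $D_2(A)$ is torsion. The congruence module of \cite{IKM} is
\[
\Psi_A(M)=\Coker\bigl(\Ext^c_A(\mco,M)\lra\Ext^c_A(\mco,M/\fp M)^{\tf}\bigr).
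\]
The following comparison is not needed for the proofs of our criteria.

\begin{proposition}\label{pr:smooth}
In this situation, if $\depth M\ge c+1$, then $\psi_A(M)=\length\Psi_A(M)$.
\end{proposition}

\begin{proof}
Identify $\Ext^c_P(\mco,-)$ with $\hh_rK(-)$. The grade of $\fp$ on $M$ is at least $c$. So the change of rings spectral sequence shows that restriction $\Ext^c_A(\mco,M)\to\hh_rK(M)$ is bijective.

Restriction $\Ext_A(\mco,\mco)\to\Ext_P(\mco,\mco)=\bigwedge(\mco^n)^*$ is a map of algebras, and in degree one it is the inclusion of $D_1(A)^*$. Its image in degree $c$ thus contains the saturated line $\bigwedge^cD_1(A)^*$, which corresponds to $\bigwedge^rV\subset\hh_rK(\mco)$. As $\Ext^c_A(\mco,\mco)^{\tf}$ has rank one, it maps isomorphically onto this line. Therefore $\Psi_A(M)$ is the cokernel of the natural map
\[
\rho\colon\hh_rK(M)\lra{\textstyle\bigwedge^r}V\otimes M_\lambda\cong M_\lambda .
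\]

The source has rank $d$, since $\Ext^c_{A_\fp}(E,M_\fp)\cong M_\fp/\fp M_\fp$. The class $\zeta$ maps to a generator of $\bigwedge^rV$, so multiplication by $\zeta$ is inverse to $\rho\otimes E$, up to a unit. Hence $\length\Psi_A(M)=[\zeta M_\lambda:\hh_rK(M)^{\tf}]$.

Finally $\pd_PM\le r$, by the Auslander--Buchsbaum formula. So both maps
\[
\Ext^r_P(M,P)\lra\Ext^r_P(M,\mco)\lra\hh_rK(M)^*
\]
are onto. Thus $\operatorname{Im}\gamma$ is dual to $\zeta^{-1}\hh_rK(M)^{\tf}$, and $\psi_A(M)$ is the same index.
\end{proof}

\subsection*{Koszul quotients}
The invariance of the defect under deformation, proved in \cite{IKM}, extends as follows. The element $g$ need not be a nonzerodivisor, and it may lie in $\fp^2$.

\begin{lemma}\label{le:quotient}
Choose a presentation with $P\to A_0$ surjective. Let $M$ be a finite dg $A$-module with $\hh_i(M)=0$ for $i<0$ and $\Ext^i_P(M,P)=0$ for $i>r$. For $g\in(x_1,\dots,x_n)P$ put $A'=A[t\mid\partial t=g]$ and $M'=A'\otimes_AM$. Then $A'$ has virtual codimension $c-1$, the pair $(A',M')$ satisfies the same hypotheses with $r+1$ in place of $r$, and
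\[
\delta_{A'}(M')=\delta_A(M).
\]
\end{lemma}

\begin{proof}
As in \ref{ch:koszul}, the algebra $K(A')$ is obtained from $K(A)$ by adjoining one exterior variable that is a cycle. So $r$ increases by one, and a Koszul approximation $C\to A$ yields one, $C'=C[t\mid\partial t=g]\to A'$. Since $M'$ is the cone of $g$ on $M$, the hypotheses persist and $M'_\lambda=M_\lambda$.

We have $\Hom_{\D(C')}(M',C')=\Hom_{\D(C)}(M,C')$. The cokernel of the map from $\Hom_{\D(C)}(M,C)$ to this module embeds in
\[
\Hom_{\D(C)}(M,\Sigma C)\cong\Ext^{r+1}_P(M,P)=0 .
\]
So the two modules have the same image in $M_\lambda^*$. Now apply Theorem \ref{th:formula}.
\end{proof}

\section{Criteria for freeness}\label{se:freeness}

Here is the numerical criterion in its general form.

\begin{theorem}\label{th:main}
Let $A$ be in $\dcat$, let $C\to A$ be a Koszul approximation, and let $M$ be a finite dg $A$-module with $d=\rank M_\lambda\ge1$. Then $\delta_A(M)\ge0$, with equality if and only if $C^d$ is a direct summand of $M$ in $\D(C)$.

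When equality holds, $\hh_0(C)\to\hh_0(A)$ is bijective and there is an isomorphism of $\hh_0(A)$-modules
\[
\hh_0(M)\cong\hh_0(A)^d\oplus W\qquad\text{with }W_\fp=0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{th:formula} the defect is non-negative. It is zero exactly when the map $\Hom_{\D(C)}(M,C)\to M_\lambda^*$ is onto.

Suppose that this map is onto. Choose $m_1,\dots,m_d\in\hh_0(M)$ giving a basis of $M_\lambda$; they define a morphism $v\colon C^d\to M$. Lifting the dual basis gives $u\colon M\to C^d$. The composite $uv$ is a square matrix over the local ring $\hh_0(C)$, and its image under $\lambda$ is the identity. So $uv$ is invertible, and $C^d$ is a summand of $M$.

Conversely, suppose that $M\cong C^d\oplus M'$ in $\D(C)$. Comparing ranks gives $M'_\lambda=0$, so the $d$ projections $M\to C$ yield a basis of $M_\lambda^*$. Hence $\delta_A(M)=0$.

In this case $\hh_0(C)$ acts faithfully on $\hh_0(M)$, as $d\ge1$. The action factors through the surjection $\hh_0(C)\to\hh_0(A)$, which is therefore bijective. The module $W=\hh_0(M')$ satisfies $W_\fp/\fp W_\fp=M'_\lambda\otimes E=0$, so $W_\fp=0$.
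\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:defect}]
By Proposition \ref{pr:index}, the difference of the two sides of the inequality is $\delta_A(M)$. Apply Theorem \ref{th:main}, and note that $\hh_0(C)$ is presented by $r=n+\ell$ relations. When $A$ is a derived complete intersection, take $C\to A$ to be a quasi-isomorphism, as Lemma \ref{le:independence} allows. Restriction $\D(A)\to\D(C)$ is then an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:singular}]
If $\delta_A(M)=0$, then $C$ is a summand of the module $M$ in $\D(C)$. So $C$ has no higher homology, and $f_1,\dots,f_r$ is a regular sequence. Hence $A=\hh_0(C)$ is a complete intersection, and $A^d$ is a summand of $M$. Conversely, a complete intersection is a derived complete intersection, so a summand $A^d$ gives $\delta_A(M)=0$ by Theorem \ref{th:main}.
\end{proof}

\begin{chunk}\label{ch:hida}
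The defect at a singular point can be computed from a fibre, as one would wish in Hida theory. Let $A$ and $M$ be as in Theorem \ref{intro:singular}, and let $c$ be the virtual codimension. Let $y_1,\dots,y_s\in\fp$ be such that
\[
\Phi=\fp/(\fp^2+(y_1,\dots,y_s))
\]
has finite length. Suppose that $M$ is finitely generated over $\Lambda=\mco\pos{y_1,\dots,y_s}$, with $\pd_\Lambda M\le s-c$.

Then $\depth M\ge c+1$, so $\pd_PM\le r$. Let $A'$ and $M'$ be the Koszul complexes on the $y_i$. Applying Lemma \ref{le:quotient} $s$ times gives
\[
\delta_A(M)=d\cdot\length\Phi-\psi_{A'}(M').
\]
For $A'$ one has $\ell=s-c$. When $\theta$ acts bijectively, Proposition \ref{pr:index} computes the last term from $M\otimes_\Lambda\mco$ and $\Tor^\Lambda_\ell(M,\mco)$. Nothing here requires $A_\fp$ to be regular.
\end{chunk}

\subsection*{Raising the level}
Let $A\to B$ be a morphism in $\dcat$ that is surjective on $\hh_0$. Assume that $D_1(A)$ has finite length and that $\hh_1(A)_\fp\to\hh_1(B)_\fp$ is bijective. Let $\ell$ be the dimension of this space, and set
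\[
\iota=[D_2(B)^{\tf}:D_2(A)^{\tf}],\qquad t=\length\Phi_A-\length\Phi_B+\iota .
\]
For derived complete intersections, the Jacobi--Zariski sequence identifies $t$ with the length of the first Andr\'e--Quillen homology of $A\to B$ with coefficients in $\mco$. It plays the role of the local term in Wiles' argument.

\begin{corollary}\label{co:raising}
Let $M$ and $N$ be $\mco$-finite dg modules over $A$ and $B$, respectively. Suppose that $\theta_B\colon\hh_0(N)_\fp\to\hh_\ell(N)_\fp$ is a bijection of spaces of dimension $d\ge1$. Let $\beta\colon M\to N$ be a morphism in $\D(A)$ inducing bijections $M_\lambda\to N_\lambda$ and $\hh_\ell(M)_\fp\to\hh_\ell(N)_\fp$. Then
\[
\delta_A(M)=\delta_B(N)+dt-[N^\lambda:\beta M^\lambda].
\]
In particular, if $\delta_B(N)=0$ and $[N^\lambda:\beta M^\lambda]\ge dt$, then $\hh_0(A)^d$ is a direct summand of $\hh_0(M)$.
\end{corollary}

\begin{proof}
The image of $\theta_A$ is a unit multiple of $\varpi^\iota\theta_B$. So $\theta_A\colon\hh_0(M)_\fp\to\hh_\ell(M)_\fp$ is bijective as well, and Proposition \ref{pr:index} gives
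\[
\psi_A(M)=[\varpi^\iota\theta_BN_\lambda:\beta M^\lambda]=-d\iota+\psi_B(N)+[N^\lambda:\beta M^\lambda].
\]
This is the stated formula. Under the further hypotheses $\delta_A(M)\le0$, and Theorem \ref{th:main} applies.
\end{proof}

If a map $\alpha$ in the opposite direction carries $N^\lambda$ onto $M^\lambda$, as Ihara's lemma predicts, then $[N^\lambda:\beta M^\lambda]$ is the valuation of the determinant of $\beta\alpha$ on $N^\lambda$.

\subsection*{Torsion augmentations}
A deformation ring may be finite, and then it has no map to $\mco$. Wiebe's theorem gives a partial substitute. It states that if the Fitting ideal $\Fitt_R(\fm)$ of the maximal ideal of a noetherian local ring $R$ is nonzero, then $R$ is an artinian complete intersection \cite[Theorem 2.3.16]{BH}.

\begin{proposition}\label{pr:torsion}
Let $R$ be a noetherian local $\mco$-algebra and $\lambda\colon R\to T=\mco/(\varpi^a)$ a map of $\mco$-algebras with kernel $\fp$, where $a\ge1$. Let $M$ be a finitely generated $R$-module that surjects onto $T$ and has $M[\fp]\cong T$. Let $\eta\subseteq T$ be the sum of the images of $M[\fp]$ under the $R$-linear maps $M\to T$. Then $\Fitt_T(\fp/\fp^2)\subseteq\eta$. If these ideals are equal and nonzero, then $R$ is an artinian complete intersection and $M\cong R$.
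\end{proposition}

\begin{proof}
Choose $u\colon M\to T$ and $m\in M$ with $u(m)=1$. For $\Delta\in\Fitt_R(\fp)$ one has $\Delta m\in M[\fp]$ and $u(\Delta m)=\lambda(\Delta)$. This gives the inclusion, because $\lambda(\Fitt_R(\fp))=\Fitt_T(\fp/\fp^2)$.

Suppose that $\lambda(\Delta)$ generates $\eta\ne0$. Then $\Delta m$ generates $M[\fp]$, for otherwise $\lambda(\Delta)\in\varpi\eta$. Hence $\varpi^{a-1}\Delta m\ne0$. The module $\fm/\fp$ is cyclic and killed by $\varpi^{a-1}$, so
\[
\varpi^{a-1}\Delta\in\Fitt_R(\fm/\fp)\cdot\Fitt_R(\fp)\subseteq\Fitt_R(\fm).
\]
By Wiebe's theorem $R$ is an artinian complete intersection, and $\varpi^{a-1}\Delta$ generates its socle. The map $R\to M$ sending $1$ to $m$ is thus injective, and it splits because $R$ is self-injective. The socle of $M$ lies in $M[\fp]$, so it is simple, and the complement is zero.
\end{proof}

\section{Khare's question}\label{se:Khare}

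In this section $S$ is a noetherian local ring with residue field $k$, and $n=\edim S$. Let $K$ be the Koszul complex on a minimal generating set $x_1,\dots,x_n$ of its maximal ideal. We use Serre's theorem that the augmentation $K\to k$ induces an injection $K\otimes_Sk\to\Tor^S(k,k)$; see \cite[Chapter IV, Appendix I]{Se}.

The lemma below is a dg form of Nagata's change of rings theorem, which also underlies \cite{BIK2}; compare \cite[Proposition 3.3.5]{Av}.

\begin{lemma}\label{le:nagata}
For each dg $K$-module $G$ there is an isomorphism of graded vector spaces
\[
\hh(k\otimes^{\mathrm L}_SG)\cong\bigoplus_{i=0}^n\Sigma^i\hh(k\otimes^{\mathrm L}_KG)^{\binom ni}.
\]
\end{lemma}

\begin{proof}
Let $X$ be a minimal free resolution of $k$ over $S$. Consider the maps of dg $K$-modules
\[
K\otimes_Sk\xleftarrow{\ \simeq\ }K\otimes_SX\lra k\otimes_SX,
\]
where $K$ acts on the left-hand factors. The target on the right is a direct sum of shifts of $k$. The induced map on homology is the injection in Serre's theorem. Composing with a $k$-linear retraction shows that $K\otimes_Sk$ is isomorphic in $\D(K)$ to $\bigoplus_i\Sigma^ik^{\binom ni}$. It remains to note that $k\otimes^{\mathrm L}_SG\simeq(k\otimes_SK)\otimes^{\mathrm L}_KG$.
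\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:Khare}]
Put $m=\edim R$. Choose $y_1,\dots,y_m\in B_0$ lifting a minimal generating set of the maximal ideal $\fm_R$, and set
\[
B'=B[e_1,\dots,e_m\mid\partial e_j=y_j],\qquad G=B'\otimes_BF .
\]
Since $\hh_0(B')=R/\fm_R$ and $S\to R$ is local, each $x_i$ is a boundary in $B'$. As $B'$ is strictly graded-commutative, a choice of preimages defines a map of dg $S$-algebras $K\to B'$. Thus $G$ is a dg $K$-module. It is this step that an action up to homotopy does not provide.

The complex $G$ is built from $F$ by $m$ mapping cones. So its homology is finitely generated over $S$ and vanishes in negative degrees, and $\hh_i(k\otimes^{\mathrm L}_SG)=0$ for $i>p+m$. Moreover
\[
\hh_0(k\otimes^{\mathrm L}_KG)=\hh_0(G)=\hh_0(F)/\fm_R\hh_0(F)\ne0 .
\]
By hypothesis $p+m\le n$. Lemma \ref{le:nagata} therefore shows that $p+m=n$ and that $k\otimes^{\mathrm L}_KG$ has homology only in degree zero.

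A $k$-basis of $\hh_0(G)$ gives a morphism $K^b\to G$ whose cone is killed by $k\otimes^{\mathrm L}_K-$. The homology of the cone is bounded below, and $\hh_0(K)=k$, so this functor would preserve its lowest nonzero homology. Hence the cone is acyclic and $G\simeq K^b$. In particular $\hh(G)$ is generated by $\hh_0(G)$ over $\hh(K)$, and so also over $\hh(B')$.

Now let $v\colon B^\mu\to F$ be given by a minimal generating set of the $R$-module $\hh_0(F)$, and let $W$ be its cone. The map $\hh(B')^\mu\to\hh(G)$ induced by $v$ is bijective in degree zero. By the previous paragraph it is surjective in all degrees. Thus $\hh_1(B'\otimes_BW)=0$. Since $\hh_i(W)=0$ for $i\le0$, this says that
\[
\hh_1(W)/\fm_R\hh_1(W)=0 .
\]
The exact sequence
\[
\hh_1(F)\lra\hh_1(W)\lra R^\mu\lra\hh_0(F)\lra0
\]
shows that $\hh_1(W)$ is finitely generated over $R$. So it is zero, and $\hh_0(F)\cong R^\mu$.

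Finally suppose that $B$ is the Koszul complex on $s+p$ elements of $Q=S\pos{Y_1,\dots,Y_s}$. Then $R/\fm_R=k$, so $b=\mu$. Together with the $y_j$, these elements generate the maximal ideal of $Q$. They do so minimally, because $s+p+m=s+n=\edim Q$. Hence $B'$ is isomorphic to the Koszul complex over $Q$ on $Y_1,\dots,Y_s,x_1,\dots,x_n$, whose homology is $\hh(K)$. The surjection $\hh(B')^\mu\to\hh(G)\cong\hh(K)^\mu$ is then bijective, by comparison of dimensions. So $B'\otimes_BW$ is acyclic. Nakayama's lemma, applied to the lowest homology of $W$, shows that $v$ is a quasi-isomorphism.
\end{proof}

\end{document}
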